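\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\tF}{\mathrm{F}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PR}{\mathcal{P}_R}
\newcommand{\OF}{\mathcal{O}_\mathcal{F}}
\newcommand{\HF}{\mathcal{H}_\mathcal{F}}
\newcommand{\OFFP}{\mathcal{O}_\mathcal{F}\mathrm{FP}}
\newcommand{\MFFP}{\mathcal{M}_\mathcal{F}\mathrm{FP}}
\newcommand{\HFFP}{\mathcal{H}_\mathcal{F}\mathrm{FP}}
\newcommand{\FFP}{\mathcal{F}\mathrm{FP}}
\newcommand{\uE}{\underline{\mathrm{E}}}
\newcommand{\uR}{\underline{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\rH}{\widetilde{H}}
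\newcommand{\KHF}{\mathbf{H}\mathfrak{F}}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Cor}[Lemma]{Corollary}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem*{Theorem*}{Theorem}
\newtheorem*{Conjecture*}{Conjecture}
\newtheorem*{IntroA}{Corollary \ref{cor:counterexample}}
\newtheorem*{IntroB}{Theorem \ref{theorem:criterion}}
\newtheorem*{IntroC}{Theorem \ref{theorem:realisation}}
\newtheorem*{IntroD}{Corollary \ref{cor:HF}}
\theoremstyle{definition}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Question}[Lemma]{Question}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}

\numberwithin{equation}{section}

\title[The Leary--Nucinkis Conjecture]{Weyl Groups, Cohomological Mackey Functors and the Leary--Nucinkis Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove the conjecture of Leary and Nucinkis that a group of type $\FP_\infty$ with finitely many conjugacy classes of subgroups of prime power order is of type $\FFP_\infty$. We characterise the conditions $\FFP_n$ and cohomological Mackey-$\FP_n$ over every commutative ring in terms of Weyl groups, and we show that the finiteness properties of Weyl groups can be prescribed arbitrarily. We also prove that the conjecture holds, without the hypothesis on conjugacy classes, for groups in Kropholler's class $\KHF$ and for groups of finite $\F$-cohomological dimension.
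\end{abstract}

\maketitle

\section{Introduction}\label{section:introduction}

Let $G$ be a discrete group, let $\F$ be the family of its finite subgroups, and for $H \in \F$ let $WH = N_GH/H$ be the \emph{Weyl group} of $H$. A basic problem in the study of proper actions is to decide how far the finiteness properties of $G$ control those of its Weyl groups. One reason is the following theorem of L\"uck on $\uE G$, the classifying space for proper actions.

\begin{Theorem*}\cite[Theorem 4.2]{Luck}
There is a finite type model for $\uE G$ if and only if $\F$ has finitely many conjugacy classes and $WH$ is of type $\tF_\infty$ for every $H \in \F$.
\end{Theorem*}

The corresponding algebraic condition is $\OFFP_n$, which comes from Bredon cohomology. It holds exactly when $\F$ has finitely many conjugacy classes and every $WH$ is $\FP_n$ \cite[Lemmas 3.1, 3.2]{KMN-Amenable}. It is much stronger than $\FP_n$: Leary and Nucinkis found groups of type VF with infinitely many conjugacy classes of finite subgroups, and others with a Weyl group which is not $\FP_\infty$ \cite{LN-VF}.

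A weaker condition, $\FFP_n$, arises from the $\F$-cohomology of Nucinkis \cite{Nucinkis-Relative}. It asks for a resolution of the trivial module which splits over each finite subgroup, whose terms are projective relative to the finite subgroups, and which is finitely generated up to degree $n$. St.~John-Green \cite{SJG} introduced the conditions $\MFFP_n$ and $\HFFP_n$ belonging to Mackey functors and to cohomological Mackey functors, and showed that over $\ZZ$
\begin{equation}\label{eq:chain}
\OFFP_n \Leftrightarrow \MFFP_n \Rightarrow \HFFP_n \Leftrightarrow \FFP_n \Rightarrow \FP_n .
\end{equation}

Leary and Nucinkis showed that $G$ is $\FFP_0$ precisely when its subgroups of prime power order lie in finitely many conjugacy classes \cite[Proposition 4.2]{LN-PrimePower}. They predicted that this is the only difference between $\FFP_\infty$ and $\FP_\infty$.

\begin{Conjecture*}\cite[Conjecture 4.3]{LN-PrimePower}
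A group is $\FFP_\infty$ if and only if it is $\FP_\infty$ and has finitely many conjugacy classes of subgroups of prime power order.
\end{Conjecture*}

The evidence for this comes from Smith theory. Using results of Brown \cite[IX.13.2]{Brown-Book} and Hamilton \cite{Hamilton}, St.~John-Green verified the analogue over $\FF_p$ for virtually torsion-free groups which are virtually $\FP$ over $\FF_p$ \cite[Proposition 7.13]{SJG}. He asked whether the conjecture holds for each $n$, over $\ZZ$ and over $\FF_p$ \cite[Question 7.14]{SJG}, and explained why the groups of \cite{LN-VF} cannot decide the question over $\FF_p$. For finite $n$, groups of type $\FP_n$ with a Weyl group which is not $\FP_n$ were constructed by Kochloukova, Mart\'inez-P\'erez and Nucinkis \cite{KMN-Soluble} and by Witzel \cite{Witzel}. These groups are virtually soluble, and we shall see that no virtually soluble group can violate the conjecture. Weyl groups in finite extensions of generalised Thompson groups were studied in \cite{KMN-Thompson}.

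We show that the conjecture is false, and that it fails in the first possible degree.

\begin{IntroA}
For every prime $p$ there is a virtually torsion-free group of type $\tF_\infty$ whose non-trivial finite subgroups are all conjugate and of order $p$, and which is not $\FFP_1$ over $\ZZ$ or over $\FF_p$.
\end{IntroA}

This answers both parts of \cite[Question 7.14]{SJG} negatively for all $1 \le n \le \infty$. It follows from two general theorems, the first of which is the correct form of the conjecture. For a commutative ring $R$, let $\PR$ be the set of non-trivial subgroups in $\F$ whose order is a power of a prime which is not invertible in $R$.

\begin{IntroB}
Over any commutative ring $R$ the conditions $\HFFP_n$ and $\FFP_n$ are equivalent. They hold if and only if $G$ is $\FP_n$ over $R$, the set $\PR$ has finitely many conjugacy classes, and $WP$ is $\FP_n$ over $\FF_p$ for every $p$-group $P \in \PR$.
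\end{IntroB}

The first assertion was known for Noetherian rings \cite[Theorem 5.1]{SJG}, and the general case answers \cite[Question 5.21]{SJG}. The second was known for $\FF_p$ and for fields of characteristic zero \cite[\S 7]{SJG}. Our proof is a reduction to the case of $\FF_p$.

The second theorem says that the conditions on the different Weyl groups are completely independent of one another.

\begin{IntroC}
Let $Q$ be a finite group and let $k$ be a conjugation invariant function from the subgroups of $Q$ to $\NN \cup \{\infty\}$. There is a group $G = N \rtimes Q$ in which every finite subgroup is conjugate into $Q$ and in which, for every $H \le Q$, the group $WH$ is of type $\tF_{k(H)}$ and, if $k(H) < \infty$, is not $\FP_{k(H)+1}$ over any non-zero ring.
\end{IntroC}

In particular the three distinct conditions in \eqref{eq:chain} can hold up to any three degrees compatible with those implications (Corollary \ref{cor:triples}).

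The construction starts from the idea of Leary and Nucinkis \cite{LN-VF} of letting a finite group act on a Bestvina--Brady group \cite{BB} through its flag complex. Smith theory prevents a non-trivial $p$-group from acting freely on a finite dimensional acyclic complex, but it does act freely on an infinite join of copies of itself, which is contractible. The resulting Bestvina--Brady group is not finitely generated, and we restore its finiteness properties by letting Thompson's group permute the factors of the join. This use of Thompson's group comes from the theory of wreath products, see Bartholdi--Cornulier--Kochloukova \cite{BCK} and Kropholler--Martino \cite{KrophollerMartino}. The low dimensional $\Sigma$-invariants of wreath products were studied by Mendon\c{c}a \cite{Mendonca}.

Finally, the use of infinite dimensional groups cannot be avoided.

\begin{IntroD}
If $G$ belongs to Kropholler's class $\KHF$, or has finite $\F$-cohomological dimension, then over $\ZZ$ it is $\FFP_\infty$ if and only if it is $\FP_\infty$.
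\end{IntroD}

\begin{Remark}
All our results concern conditions of finite type. They do not settle the Kropholler--Mislin conjecture, discussed in \cite[\S 1]{SJG}, which concerns dimension. In Sections \ref{section:preliminaries} and \ref{section:criterion} we allow $\F$ to be any non-empty family of finite subgroups closed under conjugation and taking subgroups. Elsewhere it is the family of all finite subgroups.
\end{Remark}

\section{Preliminaries}\label{section:preliminaries}

From now on $R$ is a non-zero commutative ring and $n \in \NN \cup \{\infty\}$, where $0 \in \NN$. We follow the notation of \cite{SJG}.

\subsection{Bredon Modules and Cohomological Mackey Functors}

The orbit category $\OF$ and the Hecke category $\HF$ both have the $G$-sets $G/H$, for $H \in \F$, as their objects. The morphisms from $G/H$ to $G/K$ are the formal integral combinations of $G$-maps in the first case, and the $\ZZ G$-module maps $\ZZ[G/H] \to \ZZ[G/K]$ in the second. A module over either category is a contravariant additive functor to $R$-modules. The $\HF$-modules are the cohomological Mackey functors, and each is an $\OF$-module by restriction.

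If $M$ is an $\HF$-module then $M(G/1)$ is an $RG$-module. For $H \in \F$ there are maps $\res \colon M(G/H) \to M(G/1)$ and $\tr \colon M(G/1) \to M(G/H)$ with
\begin{equation}\label{eq:res tr}
\tr(\res(x)) = \lvert H \rvert x, \qquad \res(\tr(y)) = \sum_{h \in H} hy .
\end{equation}
An $RG$-module $V$ gives $\HF$-modules
\[ \mathsf{H}^tV \colon G/H \longmapsto \Ext^t_{RG}(R[G/H], V) = H^t(H,V), \]
and $\mathsf{H}^0V$ is the fixed point functor $V^-$. The free $\HF$-modules are the direct sums of modules $R[G/K]^-$ with $K \in \F$. The group $G$ is $\HFFP_n$ over $R$ if $R^-$ has a projective resolution which is finitely generated in degrees at most $n$.

An $RG$-module is \emph{$\F$-projective} if it is a summand of a direct sum of modules induced from subgroups in $\F$. A resolution is \emph{$\F$-split} if it splits over every subgroup in $\F$. Any two $\F$-split resolutions of $R$ by $\F$-projectives are chain homotopy equivalent \cite{Nucinkis-Relative}. The group $G$ is $\FFP_n$ over $R$ if one of them consists of finitely generated $RG$-modules in degrees at most $n$.

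Write $\uR$ for the constant $\OF$-module and $H^*_{\OF}(G,M) = \Ext^*_{\OF}(\uR,M)$ for Bredon cohomology. Like ordinary group cohomology, this is unchanged when the coefficients are regarded as a module over $\ZZ$ instead of over $R$.

\begin{Prop}\cite[Propositions 4.7, 4.9 and their proofs]{SJG}\label{prop:resolution}
Let $C_*$ be a free resolution of $\uR$. Then $C_*(G/1)$ is an $\F$-split resolution of $R$ by permutation modules with stabilisers in $\F$, and $C_*(G/1)^-$ is a free resolution of $R^-$. For $\HF$-modules $M$ there is a natural isomorphism
\[ \Ext^*_{\HF}(R^-, M) \cong H^*_{\OF}(G,M). \]
\end{Prop}

\begin{Theorem}\cite[5.1, 5.3, 7.11, 7.12]{SJG}\label{theorem:known}
\begin{enumerate}
\item If $G$ is $\HFFP_n$ over $R$ then it is $\FFP_n$ and $\FP_n$ over $R$.
\item $G$ is $\HFFP_n$ over $\FF_p$ if and only if the $p$-groups in $\F$ lie in finitely many conjugacy classes and $WP$ is $\FP_n$ over $\FF_p$ for every $p$-group $P \in \F$, including $P = 1$.
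\end{enumerate}
\end{Theorem}

\subsection{The Bieri--Eckmann Criterion}

We call a filtered system of modules $M_\lambda$ \emph{null} if $\varinjlim M_\lambda = 0$. Filtered colimits are exact, so subsystems and quotient systems of null systems are null. We call a system of $\HF$-modules \emph{$n$-negligible} if
\[ \varinjlim H^i_{\OF}(G, M_\lambda) = 0 \quad \text{for all integers } i \le n . \]
In view of Proposition \ref{prop:resolution}, the Bieri--Eckmann criterion takes the following form.

\begin{Theorem}\cite[Theorem 1.3]{Bieri}\cite[Theorem 2.6]{SJG}\label{theorem:BE}
$G$ is $\HFFP_n$ over $R$ if and only if every null system of $\HF$-modules over $R$ is $n$-negligible. It is $\FP_n$ over $R$ if and only if $\varinjlim H^i(G,V_\lambda) = 0$ for every null system of $RG$-modules and all integers $i \le n$.
\end{Theorem}

\subsection{Ordinary Finiteness Conditions}

We shall use the following standard facts without comment, see \cite{Bieri} and \cite[Chapters 7, 8]{Geoghegan}. Type $\tF_n$ implies $\FP_n$ over $R$, and $\FP_1$ over $R$ is equivalent to finite generation. Both $\tF_n$ and $\FP_n$ pass to and from finite index subgroups, pass to direct factors, and are closed under extensions.

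\begin{Lemma}\cite[Theorem 7.3.1]{Geoghegan}\cite[Proposition 2.13]{Bieri}\label{lemma:standard}
\begin{enumerate}
\item If there is a contractible $G$-CW complex with finitely many orbits of cells in each dimension and with all stabilisers of type $\tF_\infty$, then $G$ is of type $\tF_\infty$.
\item Let $A = A_1 *_{A_0} A_2$, where $A_1$ and $A_2$ are of type $\tF_\infty$. If $A_0$ is of type $\tF_n$ then $A$ is of type $\tF_{n+1}$. If $A$ is $\FP_{n+1}$ over $R$ then $A_0$ is $\FP_n$ over $R$.
\end{enumerate}
\end{Lemma}

\section{\texorpdfstring{$\FP_n$}{FPn} Conditions over an Arbitrary Ring}\label{section:criterion}

In this section we prove the following characterisation. Recall that $\PR$ consists of the non-trivial $p$-groups in $\F$, where $p$ runs over the primes not invertible in $R$.

\begin{Theorem}\label{theorem:criterion}
The following are equivalent:
\begin{enumerate}
\item $G$ is $\HFFP_n$ over $R$.
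\item $G$ is $\FFP_n$ over $R$.
\item $G$ is $\FP_n$ over $R$, the set $\PR$ has finitely many conjugacy classes, and $WP$ is $\FP_n$ over $\FF_p$ for every $p$-group $P \in \PR$.
\end{enumerate}
\end{Theorem}

That (1) implies (2) is part of Theorem \ref{theorem:known}. The remaining implications are Propositions \ref{prop:2 implies 1}, \ref{prop:1 implies 3} and \ref{prop:3 implies 1}.

\subsection{Removing the Noetherian Hypothesis}

\begin{Prop}\label{prop:2 implies 1}
If $G$ is $\FFP_n$ over $R$ then $G$ is $\HFFP_n$ over $R$.
\end{Prop}
\begin{proof}
Let $D_* = C_*(G/1)$ be as in Proposition \ref{prop:resolution}, and let $P_*$ be an $\F$-split resolution of $R$ by $\F$-projectives which is finitely generated in degrees at most $n$. There is a chain map $f \colon D_* \to D_*$ which factors through $P_*$ and is homotopic to the identity. Taking fixed points is additive, so $f^-$ is homotopic to the identity of $D_*^-$.

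Fix an integer $i \le n$. As $P_i$ is finitely generated, $f(D_i)$ lies in a summand $E$ of $D_i$ spanned by finitely many orbits of basis elements. Thus $f^-$ maps $D_i^-$ into the finitely generated $\HF$-module $E^-$.

Let $M_\lambda$ be a null system and $u \colon D_i^- \to M_\lambda$ a cocycle. For some $\mu \ge \lambda$ the composite $E^- \to M_\lambda \to M_\mu$ is zero. The cocycle $u \circ f^-$ is cohomologous to $u$ and becomes zero in $M_\mu$. So the system is $n$-negligible, and Theorem \ref{theorem:BE} applies.
\end{proof}

\subsection{Reduction to \texorpdfstring{$\FF_p$}{Fp}}

\begin{Lemma}\label{lemma:change of rings}
Let $p$ be a prime which is not invertible in $R$. If $G$ is $\FP_n$, or $\HFFP_n$, over $R$ then it has the same property over $\FF_p$.
\end{Lemma}
\begin{proof}
The $\FF_p$-vector space $R/pR$ is non-zero. Hence a null system $M_\lambda$ over $\FF_p$ is a direct summand, as a system over $\ZZ$, of the null system $(R/pR) \otimes_{\FF_p} M_\lambda$ over $R$. Cohomology does not depend on the ground ring, so the claim follows from Theorem \ref{theorem:BE}.
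\end{proof}

\begin{Prop}\label{prop:1 implies 3}
If $G$ is $\HFFP_n$ over $R$ then condition (3) of Theorem \ref{theorem:criterion} holds.
\end{Prop}
\begin{proof}
Theorem \ref{theorem:known} and Lemma \ref{lemma:change of rings} give the statements about $G$ and about the Weyl groups. It remains to bound the conjugacy classes for all primes at once.

Since $R^-$ is finitely generated, there are $K_1, \dots, K_s \in \F$ and an $RG$-map $\varepsilon \colon \bigoplus_j R[G/K_j] \to R$ which is surjective on $H$-fixed points for every $H \in \F$. Let $P \in \PR$ be a $p$-group. The $P$-fixed points of $R[G/K_j]$ are spanned by the sums over $P$-orbits, and $\varepsilon$ sends such a sum to a multiple of the length of the orbit. As $pR \ne R$, some orbit has length one. So $P$ is conjugate into one of the finite groups $K_j$.
\end{proof}

For the next two lemmas assume condition (3) of Theorem \ref{theorem:criterion}, and let $m$ be the least common multiple of the orders of the groups in $\PR$, with $m = 1$ if there are none. If $H \in \F$ then each Sylow subgroup of $H$ either lies in $\PR$ or has order invertible in $R$. Therefore
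\begin{equation}\label{eq:m}
m \in \lvert H \rvert R \quad \text{for every } H \in \F .
\end{equation}

\begin{Lemma}\label{lemma:torsion}
A null system $M_\lambda$ of $\HF$-modules with $mM_\lambda = 0$ for all $\lambda$ is $n$-negligible.
\end{Lemma}
\begin{proof}
Write $m = p_1 \cdots p_r$ as a product of primes. No $p_j$ is invertible in $R$, so $G$ is $\FP_n$ over $\FF_{p_j}$ by Lemma \ref{lemma:change of rings}, and hence $\HFFP_n$ over $\FF_{p_j}$ by Theorem \ref{theorem:known}(2). The $j$th quotient of the filtration
\[ M_\lambda \supseteq p_1M_\lambda \supseteq p_1p_2M_\lambda \supseteq \cdots \supseteq mM_\lambda = 0 \]
is a null system of $\HF$-modules over $\FF_{p_j}$, so it is $n$-negligible. By the long exact sequence in cohomology, an extension of $n$-negligible systems is $n$-negligible.
\end{proof}

\begin{Lemma}\label{lemma:fixed points}
If $V_\lambda$ is a null system of $RG$-modules then $V_\lambda^-$ is $n$-negligible.
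\end{Lemma}
\begin{proof}
Let $C_*$ be a free resolution of $\uR$ and $V$ an $RG$-module. The resolution $C_*(G/1)$ of $R$ gives a first quadrant spectral sequence, natural in $V$, with
\[ E_1^{s,t} = \Ext^t_{RG}(C_s(G/1), V) = \Mor_{\OF}(C_s, \mathsf{H}^tV) \Longrightarrow H^{s+t}(G,V). \]
Putting $V = V_\lambda$ and passing to the colimit gives a spectral sequence
\[ E_2^{s,t} = \varinjlim H^s_{\OF}(G, \mathsf{H}^tV_\lambda) \Longrightarrow \varinjlim H^{s+t}(G, V_\lambda). \]
The systems $\mathsf{H}^tV_\lambda$ are null because finite groups are $\FP_\infty$. If $t > 0$ then $H^t(H,V_\lambda)$ is annihilated by $\lvert H \rvert$, and hence by $m$, using \eqref{eq:m}. By Lemma \ref{lemma:torsion}, $E_2^{s,t} = 0$ whenever $s \le n$ and $t > 0$.

So for $s \le n$ no non-zero differential enters or leaves the position $(s,0)$, and $E_2^{s,0} = E_\infty^{s,0}$ embeds in $\varinjlim H^s(G,V_\lambda)$. This colimit is zero since $G$ is $\FP_n$ over $R$.
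\end{proof}

\begin{Prop}\label{prop:3 implies 1}
If condition (3) of Theorem \ref{theorem:criterion} holds then $G$ is $\HFFP_n$ over $R$.
\end{Prop}
\begin{proof}
Let $M_\lambda$ be a null system of $\HF$-modules and put $V_\lambda = M_\lambda(G/1)$. The maps $\res$ define natural morphisms of $\HF$-modules $\eta_\lambda \colon M_\lambda \to V_\lambda^-$. By \eqref{eq:res tr} and \eqref{eq:m}, the null systems $\Ker \eta_\lambda$ and $\Coker \eta_\lambda$ are annihilated by $m$, so they are $n$-negligible by Lemma \ref{lemma:torsion}. Lemma \ref{lemma:fixed points} and the exact sequences
\[ H^{i-1}_{\OF}(G, \Coker \eta_\lambda) \longrightarrow H^i_{\OF}(G, \Img \eta_\lambda) \longrightarrow H^i_{\OF}(G, V_\lambda^-) \]
show that $\Img \eta_\lambda$ is $n$-negligible. Hence so is $M_\lambda$, and Theorem \ref{theorem:BE} applies.
\end{proof}

\section{Wreath Products with Thompson's Group}\label{section:wreath}

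Here we construct the groups from which all our examples are assembled. To avoid a clash of notation we write $\Phi$ for Thompson's group $F$. It is torsion-free and of type $\tF_\infty$ \cite{BrownGeoghegan}, and it acts on $\Omega = \ZZ[1/2] \cap (0,1)$ preserving the order. For each $j$ it is transitive on the $j$-element subsets of $\Omega$, and the stabiliser of such a subset fixes it pointwise and is isomorphic to $\Phi^{j+1}$, see \cite[\S 4]{CFP}.

For a finite set $S$, let $L(S)$ be the free group on $S$ and put
\[ B(S) = \bigoplus_{\omega \in \Omega} L(S), \qquad A(S) = B(S) \rtimes \Phi, \]
where $\Phi$ permutes the summands. Let $\chi \colon A(S) \to \ZZ$ be the homomorphism which is zero on $\Phi$ and sends each $s \in S$ in each summand to $1$, and let $K(S)$ be its kernel. Note that $\chi$ is surjective if $S \neq \emptyset$, whereas $A(\emptyset) = K(\emptyset) = \Phi$.

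\begin{Prop}\label{prop:wreath}
For every finite set $S$, the groups $K(S)$ and $A(S)$ are of type $\tF_\infty$.
\end{Prop}
\begin{proof}
We may assume $S \ne \emptyset$. Since $A(S)/K(S) \cong \ZZ$, it is enough to treat $K(S)$.

Let $T$ be the Cayley tree of $L(S)$, with an edge labelled $s$ from $g$ to $gs$. Let $h \colon T \to \mathbb{R}$ be the exponent sum on vertices, extended linearly over edges. Let $Z$ be the cube complex of all $(t_\omega) \in T^\Omega$ with $t_\omega = 1$ for almost all $\omega$. It is the directed union of the subcomplexes $T^I$, for $I \subseteq \Omega$ finite. The group $A(S)$ acts on $Z$, with $\Phi$ permuting the coordinates, and the function $h((t_\omega)) = \sum_\omega h(t_\omega)$ satisfies $h(ax) = \chi(a) + h(x)$. So $K(S)$ acts on $Y = h^{-1}(0)$. We give $Y$ the cell structure whose open cells are its non-empty intersections with the open cubes of $Z$, and check the hypotheses of Lemma \ref{lemma:standard}(1).

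\medskip\noindent\emph{The complex $Y$ is contractible:}

On the contractible complex $T^I$ the function $h$ is a Morse function in the sense of Bestvina and Brady. Every vertex of $T$ has $\lvert S \rvert$ ascending and $\lvert S \rvert$ descending edges. So all ascending and descending links in $T^I$ are joins of $\lvert I \rvert$ non-empty discrete sets, and are $(\lvert I \rvert - 2)$-connected. By the Morse lemma \cite[Lemma 2.5, Corollary 2.6]{BB}, up to homotopy $T^I$ is obtained from $Y \cap T^I$ by coning off such links. Hence $Y \cap T^I$ is $(\lvert I \rvert - 2)$-connected. Any compact subset of $Y$ lies in $Y \cap T^I$ for arbitrarily large finite sets $I$, so all homotopy groups of $Y$ vanish.

\medskip\noindent\emph{There are finitely many orbits of cells in each dimension:}

A $j$-cube of $Z$ is a product of edges in a set $I$ of $j$ coordinates and of vertices in the others. Define its \emph{type} to be $(I, \sigma, \ell)$, where $\sigma \colon I \to S$ records the labels of these edges and $\ell$ is the minimum of $h$ on the cube. A cube is determined by $I$, $\sigma$ and its lowest vertex, and $B(S)$ acts simply transitively on the vertices of $Z$. Therefore $B_0 = B(S) \cap K(S)$ acts simply transitively on the cubes of each type. The group $K(S) = B_0 \rtimes \Phi$ permutes the types through its quotient $\Phi$, with finitely many orbits for each value of $j$ and $\ell$.

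An open $j$-cube meets $Y$ only if $j = \ell = 0$, when it gives a vertex, or if $-j < \ell < 0$, when it gives a $(j-1)$-cell. So only finitely many pairs $(j,\ell)$ contribute to each dimension.

\medskip\noindent\emph{The stabilisers are of type $\tF_\infty$:}

The stabiliser of a cell is that of the open cube containing it. By simple transitivity, this maps isomorphically onto the stabiliser in $\Phi$ of the type $(I,\sigma,\ell)$, which is the pointwise stabiliser of $I$. So it is isomorphic to $\Phi^{j+1}$. It fixes the lowest vertex of the cube and each coordinate direction in $I$, so it fixes the cube pointwise, and $Y$ is a $K(S)$-CW complex.
\end{proof}

We shall also need to control kernels in amalgams and in products. The second part of the next lemma is the mechanism behind the groups of Stallings \cite{Stallings} and Bieri \cite{Bieri}. Let $L_2$ be the free group on $a$ and $b$. A homomorphism $\chi \colon \Gamma \to \ZZ$ is always extended to $\Gamma \times L_2^k$ by sending $a$ and $b$ in each factor to $1$.

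\begin{Lemma}\label{lemma:kernels}~
\begin{enumerate}
\item Let $\chi \colon A_1 *_{A_0} A_2 \to \ZZ$ satisfy $\chi(A_0) = \ZZ$, and put $K_i = A_i \cap \Ker \chi$. Then $\Ker \chi = K_1 *_{K_0} K_2$.
\item Let $\Gamma$ be of type $\tF_\infty$, let $\chi \colon \Gamma \to \ZZ$ be surjective, and for $k \in \NN$ let $N_k$ be the kernel of $\chi$ on $\Gamma \times L_2^k$. If $N_0$ is of type $\tF_\infty$ then so is $N_k$. If $N_0$ is not finitely generated then $N_k$ is of type $\tF_k$ and is not $\FP_{k+1}$ over $R$.
\end{enumerate}
\end{Lemma}
\begin{proof}
In (1) the kernel is transitive on the edges of the Bass--Serre tree and preserves the two types of vertices, so an edge is a fundamental domain \cite[I.4.1]{Serre}.

For (2) put $\Gamma_k = \Gamma \times L_2^k$, a group of type $\tF_\infty$. Then
\[ \Gamma_{k+1} = (\Gamma_k \times \langle a \rangle) *_{\Gamma_k} (\Gamma_k \times \langle b \rangle), \]
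and the kernel of $\chi$ on either vertex group projects isomorphically to $\Gamma_k$. By (1), $N_{k+1} \cong \Gamma_k *_{N_k} \Gamma_k$. Both claims follow by induction from Lemma \ref{lemma:standard}(2).
\end{proof}

\section{Groups with Prescribed Weyl Groups}\label{section:realisation}

Fix a finite group $Q$. Our goal in this section is the theorem below. The counterexamples are deduced from it in Section \ref{subsection:counterexamples}.

\begin{Theorem}\label{theorem:realisation}
Let $k$ be a conjugation invariant function from the subgroups of $Q$ to $\NN \cup \{\infty\}$. There is a torsion-free group $N$ with an action of $Q$ such that, in $G = N \rtimes Q$:
\begin{enumerate}
\item Every finite subgroup is conjugate to a subgroup of $Q$.
\item For every $H \le Q$ the group $WH$ is of type $\tF_{k(H)}$ and, if $k(H) < \infty$, is not $\FP_{k(H)+1}$ over any non-zero commutative ring.
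\end{enumerate}
\end{Theorem}

\subsection{Closure Properties}

A \emph{$Q$-group} is a group $A$ on which $Q$ acts by automorphisms, and $A^H$ denotes the subgroup fixed by $H \le Q$. We consider the following property.
\medskip
\begin{enumerate}
\item[(C)] Every finite subgroup of $A \rtimes Q$ is conjugate to a subgroup of $Q$.
\end{enumerate}
\medskip
Identify $(A \rtimes Q)/Q$ with $A$, so that $aq$ acts by $x \mapsto a \, q(x)$. Then (C) says that every finite subgroup of $A \rtimes Q$ fixes a point of $A$. From this description, (C) passes to finite direct products. A group with (C) is torsion-free, and a torsion-free group with trivial action has (C).

If $S$ is a finite $Q$-set then $A(S)$ is a $Q$-group, where $Q$ acts on each summand $L(S)$ through $S$ and acts trivially on $\Phi$. The homomorphism $\chi$ is $Q$-invariant. The next three lemmas play the part of the corresponding results for Bestvina--Brady groups in \cite{LN-VF}.

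\begin{Lemma}\label{lemma:C wreath}
For a finite $Q$-set $S$ the group $A(S)$ has (C), and $A(S)^H = A(S^H)$ for all $H \le Q$.
\end{Lemma}
\begin{proof}
The action of $L(S) \rtimes Q$ on $L(S)$ extends to the Cayley tree and preserves the orientation of edges. A finite subgroup therefore fixes a vertex, so $L(S)$ has (C). A finite subgroup of $A(S) \rtimes Q$ has trivial image in the torsion-free quotient $\Phi$. It therefore lies in $L(S)^I \rtimes Q$ for some finite $I \subseteq \Omega$, and so is conjugate into $Q$.

A reduced word is fixed by $H$ if and only if each of its letters is. So $L(S)^H = L(S^H)$, which gives the second claim.
\end{proof}

\begin{Lemma}\label{lemma:C amalgam}
Let $A = A_1 *_{A_0} A_2$ be an amalgam of $Q$-groups along equivariant inclusions. If $A_0$, $A_1$ and $A_2$ have (C) then so does $A$, and for all $H \le Q$
\[ A^H = A_1^H *_{A_0^H} A_2^H . \]
\end{Lemma}
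\begin{proof}
The group $A \rtimes Q$ acts on the Bass--Serre tree $\mathcal{T}$ of $A$. The base edge $e$ has stabiliser $A_0 \rtimes Q$, and its vertices have stabilisers $A_1 \rtimes Q$ and $A_2 \rtimes Q$. Finite subgroups fix vertices, so $A$ has (C).

The fixed set $\mathcal{T}^H$ is a tree containing $e$, and $A^H$ acts on it. Let $xe$, with $x \in A$, be an edge of $\mathcal{T}^H$. Then $x^{-1}Hx \le A_0 \rtimes Q$, so by (C) there is $y \in A_0$ with $(xy)^{-1}H(xy) \le Q$. This means that $xy \in A^H$, and $xe = xye$. Thus $A^H$ is transitive on the edges of $\mathcal{T}^H$ and preserves the two types of vertices, so $e$ is a fundamental domain. The stabilisers in $A^H$ of $e$ and its vertices are the groups $A_i^H$.
\end{proof}

\begin{Lemma}\label{lemma:C kernel}
Let $A$ have (C) and let $\chi \colon A \to \ZZ$ be a $Q$-invariant homomorphism. If $\chi(z) = 1$ for some $z \in A^Q$, then $\Ker \chi$ has (C).
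\end{Lemma}
\begin{proof}
A finite subgroup of $\Ker \chi \rtimes Q$ fixes some $x \in A$. Right multiplication by $z$ commutes with the action of $A \rtimes Q$ on $A$, so the subgroup also fixes $xz^{-\chi(x)} \in \Ker \chi$.
\end{proof}

\subsection{Isolating a Conjugacy Class}

Given $P \le Q$, define finite $Q$-sets $U \subseteq S$ by
\[ U = \coprod_{J \lneq P} Q/J, \qquad S = U \sqcup Q/P . \]
Thus $S^H \neq \emptyset$ if and only if $H$ is conjugate to a subgroup of $P$, and $U^H \ne \emptyset$ if and only if $H$ is conjugate to a proper subgroup of $P$. Form the $Q$-group
\[ \Gamma_P = A(S) *_{A(U)} \big( A(U) \times \langle z \rangle \big), \]
where $z$ has infinite order and is fixed by $Q$. Extend $\chi$ to $\Gamma_P$ by $\chi(z) = 1$.

\begin{Lemma}\label{lemma:block}
The group $\Gamma_P$ has (C), and $\Gamma_P^H$ is of type $\tF_\infty$ for every $H \le Q$. The kernel of $\chi$ on $\Gamma_P^H$ is not finitely generated if $H$ is conjugate to $P$, and is of type $\tF_\infty$ otherwise.
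\end{Lemma}
\begin{proof}
By Lemmas \ref{lemma:C wreath} and \ref{lemma:C amalgam}, $\Gamma_P$ has (C) and
\[ \Gamma_P^H = A(S^H) *_{A(U^H)} \big( A(U^H) \times \langle z \rangle \big). \]
This group is of type $\tF_\infty$ by Proposition \ref{prop:wreath} and Lemma \ref{lemma:standard}(2). For the kernel there are three cases.

If $H$ is not conjugate to a subgroup of $P$ then $S^H = U^H = \emptyset$. So $\Gamma_P^H = \Phi \times \langle z \rangle$, and the kernel is $\Phi$.

If $H$ is conjugate to a proper subgroup of $P$ then $U^H \ne \emptyset$, so $\chi$ is surjective on the edge group. By Lemma \ref{lemma:kernels}(1) the kernel is isomorphic to
\[ K(S^H) *_{K(U^H)} A(U^H), \]
which is of type $\tF_\infty$ by Proposition \ref{prop:wreath} and Lemma \ref{lemma:standard}(2).

If $H$ is conjugate to $P$ then $U^H = \emptyset$ and $S^H \ne \emptyset$. So $\chi$ vanishes on the edge group and is surjective on both vertex groups. Its restrictions to the vertex groups define a surjection $\Gamma_P^H \to \ZZ * \ZZ$ through which $\chi$ factors. The kernel of $\chi$ therefore maps onto the kernel of a surjection $\ZZ * \ZZ \to \ZZ$, which is free of infinite rank.
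\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:realisation}]
Let $P$ run over representatives of the conjugacy classes of subgroups of $Q$ with $k(P) < \infty$. Let $Q$ act trivially on $L_2$, and put
\[ N_P = \Ker \big( \chi \colon \Gamma_P \times L_2^{k(P)} \longrightarrow \ZZ \big), \qquad N = \prod_P N_P . \]
Each $N_P$ has (C) by Lemmas \ref{lemma:block} and \ref{lemma:C kernel}. Hence $N$ has (C), so it is torsion-free and (1) holds.

Let $H \le Q$. The group $N_P^H$ is the kernel of $\chi$ on $\Gamma_P^H \times L_2^{k(P)}$, and $\chi$ is surjective on $\Gamma_P^H$ because $z \in \Gamma_P^H$. By Lemmas \ref{lemma:block} and \ref{lemma:kernels}(2), $N_P^H$ is of type $\tF_\infty$ unless $H$ is conjugate to $P$. In that case it is of type $\tF_{k(H)}$ and is not $\FP_{k(H)+1}$ over any non-zero ring. So $N^H = \prod_P N_P^H$ has the finiteness properties required in (2).

Finally, if $x \in N$ normalises $H$ then $[x,H] \le N \cap H = 1$. So $N \cap N_GH = N^H$, and this group maps isomorphically to a finite index subgroup of $WH$.
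\end{proof}

\subsection{Counterexamples}\label{subsection:counterexamples}

\begin{Cor}\label{cor:counterexample}
For every prime $p$ there is a virtually torsion-free group $G$ of type $\tF_\infty$ whose non-trivial finite subgroups are all conjugate and of order $p$, and which is neither $\FFP_1$ nor $\HFFP_1$ over any ring in which $p$ is not invertible.
\end{Cor}
\begin{proof}
Apply Theorem \ref{theorem:realisation} with $Q$ cyclic of order $p$, $k(1) = \infty$ and $k(Q) = 0$. Then $G$, which is the Weyl group of the trivial subgroup, is of type $\tF_\infty$, while $WQ$ is not $\FP_1$ over $\FF_p$. Now use Theorem \ref{theorem:criterion}.
\end{proof}

Such a group acts freely on a contractible complex of finite type, so it also gives a negative answer to \cite[Question 6.8]{SJG}.

\begin{Example}
There is a simpler group with the same properties. Let $Q$ be cyclic of order $p$, let $S = Q$ with the regular action, and let $N$ be the kernel of $\chi$ on $A(S) \times L_2$. Projection to $L_2$ gives an extension
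\[ 1 \longrightarrow K(S) \longrightarrow N \longrightarrow L_2 \longrightarrow 1, \]
so $G = N \rtimes Q$ is of type $\tF_\infty$ by Proposition \ref{prop:wreath}. By Lemmas \ref{lemma:C wreath} and \ref{lemma:C kernel}, every non-trivial finite subgroup of $G$ is conjugate to $Q$. Since $S^Q = \emptyset$, the group $WQ \cong N^Q$ is the direct product of $\Phi$ with a free group of infinite rank.
\end{Example}

\begin{Cor}\label{cor:triples}
Let $r \le s \le t$ be elements of $\NN \cup \{\infty\}$. There is a virtually torsion-free group which, over $\ZZ$, is $\MFFP_n$ exactly when $n \le r$, is $\HFFP_n$ exactly when $n \le s$, and is $\FP_n$ exactly when $n \le t$.
\end{Cor}
\begin{proof}
Apply Theorem \ref{theorem:realisation} with $Q$ cyclic of order $6$. Let $k$ take the value $r$ on $Q$, the value $s$ on the subgroups of order $2$ and $3$, and the value $t$ on the trivial subgroup. The claim about $\HFFP_n$ follows from Theorem \ref{theorem:criterion}. The claim about $\MFFP_n$ follows from \cite[Corollary 3.7]{SJG} and the description of $\OFFP_n$ recalled in Section \ref{section:introduction}.
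\end{proof}

\section{Groups of Finite Dimension}\label{section:finite dimension}

We finish by proving the conjecture for groups which act properly on a finite dimensional contractible complex. For virtually torsion-free groups, the facts needed about conjugacy classes and Weyl groups are due to Brown \cite[IX.13.2]{Brown-Book} and Hamilton \cite{Hamilton}. We obtain them in general by applying Smith theory to a filtration.

In this section $p$ is a prime and $\rH_*$ denotes reduced homology with coefficients in $\FF_p$, with the convention $\rH_{-1}(\emptyset) = \FF_p$. We use the following case of Brown's criterion, whose proof is valid for any coefficient ring.

\begin{Theorem}\cite[Theorem 2.2]{Brown-Finiteness}\label{theorem:Brown}
Let $X$ be a finite dimensional $\FF_p$-acyclic $G$-CW complex with finite stabilisers, which is the directed union of $G$-finite subcomplexes $X_\alpha$. Then $G$ is $\FP_\infty$ over $\FF_p$ if and only if for every $\alpha$ there is $\beta \ge \alpha$ such that $\rH_*(X_\alpha) \to \rH_*(X_\beta)$ is zero.
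\end{Theorem}

\begin{Lemma}\label{lemma:Smith}
Let $C$ be cyclic of order $p$ and let $Y_0 \subseteq Y_1 \subseteq \dots \subseteq Y_{d+2}$ be $C$-CW complexes of dimension at most $d$. If each inclusion induces zero on $\rH_*$, then so does $Y_0^C \subseteq Y_{d+2}^C$.
\end{Lemma}
\begin{proof}
For a $C$-CW complex $Y$ of dimension at most $d$, let $\widehat{H}(Y)$ be the degree zero Tate homology of $C$ with coefficients in the augmented cellular chain complex of $Y$ over $\FF_p$. The chain complex of the pair $(Y,Y^C)$ is a bounded complex of free $\FF_pC$-modules. Also, the differentials of the periodic complete resolution of $C$ vanish after tensoring with a trivial $\FF_pC$-module. So there are natural isomorphisms
\[ \widehat{H}(Y) \cong \widehat{H}(Y^C) \cong \bigoplus_j \rH_j(Y^C). \]
On the other hand, the hyperhomology spectral sequence gives a natural filtration of $\widehat{H}(Y)$ with $d+2$ quotients. They are natural subquotients of the groups $\widehat{H}_{-j}(C, \rH_j(Y))$, for $-1 \le j \le d$. A map which is zero on $\rH_*$ is zero on these quotients, so a composite of $d+2$ such maps is zero on $\widehat{H}$.
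\end{proof}

\begin{Prop}\label{prop:Smith}
Suppose $G$ is $\FP_\infty$ over $\FF_p$ and acts properly on a finite dimensional contractible $G$-CW complex $X$. Then for each $a \in \NN$ the subgroups of order $p^a$ lie in finitely many conjugacy classes, and their Weyl groups are $\FP_\infty$ over $\FF_p$.
\end{Prop}
\begin{proof}
Let $d = \dim X$ and let $X_\alpha$ run over all $G$-finite subcomplexes of $X$, including the empty one. We prove the following statement by induction on $a$.
\medskip
\begin{enumerate}
\item[$(\star_a)$] For every $\alpha$ there is $\beta \ge \alpha$ such that $\rH_*(X_\alpha^P) \to \rH_*(X_\beta^P)$ is zero for all subgroups $P$ of order $p^a$.
\end{enumerate}
\medskip
Theorem \ref{theorem:Brown} gives $(\star_0)$. Assuming $(\star_{a-1})$, choose $\alpha = \alpha_0 \le \alpha_1 \le \dots \le \alpha_{d+2} = \beta$ such that each consecutive pair is as in $(\star_{a-1})$. A group $P$ of order $p^a$ has a normal subgroup $J$ of index $p$. Applying Lemma \ref{lemma:Smith} to the action of $P/J$ on the complexes $X_{\alpha_i}^J$ gives $(\star_a)$.

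Take $X_\alpha = \emptyset$ in $(\star_a)$. Looking at degree $-1$, every subgroup of order $p^a$ fixes a point of one $G$-finite complex $X_\beta$. It is therefore conjugate into one of finitely many finite groups, which proves the first claim.

Now fix $P$ of order $p^a$. The group $WP$ acts on $X^P$ with finite stabilisers, and $X^P$ is $\FF_p$-acyclic by $(\star_a)$. For a finite subgroup $K$, two points $gK$ and $g'K$ of $(G/K)^P$ lie in the same $N_GP$-orbit whenever the subgroups $g^{-1}Pg$ and $g'^{-1}Pg'$ of $K$ are equal. So $(G/K)^P$ has finitely many orbits, and each $X_\alpha^P$ is $WP$-finite. By $(\star_a)$ and Theorem \ref{theorem:Brown}, $WP$ is $\FP_\infty$ over $\FF_p$.
\end{proof}

\begin{Theorem}\label{theorem:finite dimension}
If $G$ is $\FP_\infty$ over $\ZZ$ and acts properly on a finite dimensional contractible $G$-CW complex, then $G$ is $\HFFP_\infty$ and $\FFP_\infty$ over $\ZZ$.
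\end{Theorem}
\begin{proof}
The rational cohomological dimension of $G$ is finite. Kropholler proved that an $\FP_\infty$ group of finite rational cohomological dimension has a bound on the orders of its finite subgroups \cite[\S 5]{Kropholler}. So only finitely many prime powers occur as orders of subgroups of $G$. By Lemma \ref{lemma:change of rings} and Proposition \ref{prop:Smith}, condition (3) of Theorem \ref{theorem:criterion} holds.
\end{proof}

\begin{Cor}\label{cor:HF}
If $G$ belongs to $\KHF$, or has finite $\F$-cohomological dimension, then over $\ZZ$ it is $\FFP_\infty$ if and only if it is $\FP_\infty$.
\end{Cor}
\begin{proof}
One implication is part of Theorem \ref{theorem:criterion}. For the other, let $G$ be $\FP_\infty$. By Theorem \ref{theorem:finite dimension} it suffices to find a finite dimensional model for $\uE G$. Every $\FP_\infty$ group in $\KHF$ has one, by Kropholler and Mislin \cite{KrophollerMislin}. If the $\F$-cohomological dimension is finite then so is the rational cohomological dimension, so the orders of the finite subgroups are bounded \cite[\S 5]{Kropholler}. Nucinkis showed that a group with such a bound and with finite $\F$-cohomological dimension has a finite dimensional model for $\uE G$ \cite{Nucinkis-Easy}.
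\end{proof}

The class $\KHF$ contains all countable virtually soluble groups and all countable linear groups \cite{Kropholler}, so none of these violates the conjecture. The counterexamples of Section \ref{section:realisation} all contain Thompson's group, which suggests the following.

\begin{Question}
Does the Leary--Nucinkis conjecture hold for residually finite groups?
\end{Question}

\end{document}
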